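\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[From Painlev\'e to interlacing]
{From Painlev\'e to interlacing\\ via Mellin and Hodge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch showed that triples of generators of three-dimensional complex
reflection groups yield finite braid group orbits, and so algebraic solutions
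of Painlev\'e VI. We replace this sufficient condition by a necessary and
sufficient one. It holds for irreducible Fuchsian systems with rational
exponents, of any rank and with any number of poles, provided that all but two
of the local monodromies are pseudo-reflections. Such a system determines a
matrix polynomial, and the orbit is finite if and only if this polynomial is
integral and all of its Galois conjugates are hyperbolic.

For the higher order Painlev\'e VI systems of Fuji, Suzuki and Tsuda the
condition is a nonlinear version of the interlacing criterion of Beukers and
Heckman. As an application we find a family of finite orbits attached to the
affine $F_4$ diagram, whose general member cannot be shifted to a finite group
or to a system of rank two.
\end{abstract}

\maketitle

\section{Introduction}

The Klein solution of Painlev\'e VI was found by Boalch \cite{Bo}, starting
from three reflections which generate a finite subgroup of $\GL_3(\IC)$.
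Theorem~1 of \cite{Bo} shows that a \emph{scalar shift} of a triple of
pseudo-reflections commutes with the braid group action. Thus every
three-dimensional complex reflection group generated by three reflections gives
finite orbits of $\SL_2(\IC)$ triples, usually generating infinite groups.

An irreducible linear group with traces in a number field is finite exactly when
the traces are integral and all of its Galois conjugates are unitary. So this
construction asks for one shift that makes all the conjugates unitary at once.
We will show that one obtains \emph{every} finite orbit with rational exponents
if each Galois conjugate is allowed its own shift. This remains true for a much
larger class of systems.

By a \emph{tuple} we mean an irreducible collection $(A;r_1,\dots,r_n)$ of
elements of $\GL(V)$, with $n\ge2$, in which $A$ is arbitrary and each
$$r_i=1+e_i\otimes\al_i,\qquad 0\ne e_i\in V,\quad 0\ne\al_i\in V^*,$$
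is a pseudo-reflection. The dimension of $V$ is not restricted. A tuple is the
monodromy of a Fuchsian system with poles at $0,a_1,\dots,a_n,\infty$, the
monodromy around a large loop being $M=r_n\cdots r_1A$. The braid group of $n$
points in $\IC^*$ acts on conjugacy classes of tuples. Under mild assumptions
its finite orbits correspond to the algebraic isomonodromic deformations
\cite{Co}. We say that the \emph{exponents are rational} if the eigenvalues of
$A,r_1,\dots,r_n,M$ are roots of unity.

The case $A=1$, $n=3$ is that of \cite{Bo}. After a rank one twist the class
also contains the rank two (Garnier) systems with any number of poles. For $n=2$
it contains the higher order Painlev\'e VI systems of Fuji--Suzuki \cite{FS} and
Tsuda \cite{Ts}, and for general $n$ the systems of \cite{Ts} in several
variables.

Put $u_{ij}=\al_i(e_j)$ and write $u=u^+-u^-$, with $u^+$ upper triangular and
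$u^-$ lower triangular and unipotent. The diagonal entries of $u^+$ are
$\tau_i=\det r_i$. Define an $n\times n$ matrix of rational functions by
\begin{equation}\label{eq:theta}
\Theta_{ij}(z)=u^-_{ij}-\al_i\bigl(zA(1-zA)^{-1}e_j\bigr).
\end{equation}
It is well defined up to conjugation by a constant diagonal matrix, and it
determines the tuple. We call two tuples \emph{shifts} of each other if their
functions $\Theta$ differ by a scalar rational factor. Write
$$\Theta(z)=L(z)/h(z),\qquad h(0)=1,$$
where $h$ is a scalar rational function and $L$ is a matrix of polynomials with
no common factor. Then $L$ depends only on the class of the tuple under shifts.
Let $m$ be its degree.

A \emph{cycle} of $L$ is a product of one coefficient from each of
$L_{i_1i_2},L_{i_2i_3},\dots,L_{i_si_1}$, where $s\ge1$ and the indices are
distinct. We call $L$ \emph{integral} if its cycles are algebraic integers. We
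call $L$ \emph{Hermitian} if, for some invertible diagonal matrix $D$, the matrix
\begin{equation}\label{eq:G}
G(\phi)=e^{-im\phi}\,D\,L(e^{2i\phi})
\end{equation}
is Hermitian for all real $\phi$. We call $L$ \emph{hyperbolic} if moreover, for
some such $D$, there are $\phi_1<\dots<\phi_m<\phi_1+\pi$ with
$$(-1)^kG(\phi_k)\ \text{ positive semidefinite for } k=1,\dots,m.$$
(The word is borrowed from the theory of operator pencils \cite{Ma}.)

\begin{thm}\label{thm:main}
For a tuple with rational exponents the following are equivalent.

a) Its braid group orbit is finite.

b) $L$ is integral, and $\si(L)$ is hyperbolic for every automorphism $\si$ of
$\IC$.

c) $L$ is integral, and every Galois conjugate of the tuple has a shift which
preserves a positive definite Hermitian form.
\end{thm}

Condition b) is a finite test, carried out at a single point of the orbit. Two
arbitrary local monodromies is the most one can allow. Indeed on the
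three-punctured sphere every orbit is finite, and in rank three the monodromy
data with given exponents vary continuously, so need not be integral.

If $A=1$ then $L=u^--zu^+$. The shift with $h=1-z/w$ has $A$ scalar and replaces
$u$ by $wu^+-u^-$. This is the scalar shift of \cite{Bo}, and we obtain the
converse of Boalch's theorem for all $n$.

\begin{cor}\label{cor:refl}
An irreducible $n$-tuple of pseudo-reflections with rational exponents has
finite orbit if and only if $L$ is integral and, for each Galois conjugate, the
scalar shift by some root $w$ of its polynomial $\det(wu^+-u^-)$ is unitary.
\end{cor}

For $n=3$ with distinct roots, these three shifts are (up to scalars) the
$2\times2$ triples of \cite{Bo}. So at least one of them lies in $\SU_2$, as was
observed there for the Klein solution. At the other extreme we obtain an
interlacing criterion.

\begin{cor}\label{cor:interlace}
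Suppose that $n=2$, that the exponents are rational, and that $L_{11}$ and
$\det L$ have no common root. Then the orbit is finite if and only if $L$ is
integral and, for every $\si$,

i) $\si(L)$ is Hermitian, and

ii) the roots of $\si(L_{11})$ are simple and lie on the unit circle, with
exactly two roots of $\si(\det L)$, counted with multiplicity, between each one
and the next.
\end{cor}

This should be compared with the criterion of Beukers and Heckman \cite{BH} for a
hypergeometric equation to have algebraic solutions, in which two sets of roots
alternate one by one.

Let us relate this to earlier work. In rank two the finite orbits have been
classified, by Lisovyy--Tykhyy \cite{LT} for four poles, and in general by
Lam--Landesman--Litt \cite{LLL} and Bronstein--Maret \cite{BM}. For Painlev\'e
VI, Cantat--Loray \cite{CL} had shown that finite orbits of more than four points
lie on the compact component of a real cubic surface. This is the ancestor of
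condition b). For orthogonal reflections in any rank, finiteness of the orbit
forces positivity of the symmetric form; see Dubrovin--Mazzocco \cite{DM}, Michel
\cite{Mi}, Stefanov \cite{St} and Whang \cite{Wh}. In that setting the shift is
fixed in advance by the symmetry. Beyond this little is known in higher rank.
The fixed points in $\mathrm{PU}(2,1)$ were classified only recently \cite{BLM}.

The use of variations of Hodge structure to study finite orbits is due to
Landesman--Litt \cite{LL}, and \cite{LLL} uses it in rank two to find unitary
middle convolutions. We also use Simpson's argument that rigid local systems are
variations of Hodge structure \cite{S2}. The function $\Theta$ belongs to the
Mellin transform (cf.\ \cite{Katz}) in the way that the Stokes matrices of
\cite{Bo} belong to the Fourier--Laplace transform. The key new step is Lemma
\ref{lem:balanced}: if the Hodge structure persists when the poles move, then the
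Mellin transform has at most two Hodge types, and they are adjacent.

Theorem \ref{thm:main} is a criterion and not a list. For irrational exponents
we prove less, namely that every finite orbit is a limit of those of Theorem
\ref{thm:main} (Proposition \ref{prop:dense}).

The paper is arranged as follows. Section \ref{sn:orbits} contains the algebra
of shifts and proves b)$\Rightarrow$c)$\Rightarrow$a). Section \ref{sn:int}
shows that finite orbits are integral. Section \ref{sn:imd} deduces that they
carry variations of Hodge structure, and Section \ref{sn:mellin} completes the
proofs. Section \ref{sn:ex} gives examples and Section \ref{sn:irr} treats
irrational exponents. An intersection matrix is computed in the appendix.

\section{Braid group orbits}\label{sn:orbits}

\subsection*{From tuples to matrix functions}
Let $E:\IC^n\to V$ and $\al:V\to\IC^n$ be the maps with components $e_j$ and
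$\al_i$, so that $u=\al E$. By \eqref{eq:theta},
$$\Theta(z)=u^--\sum_{k\ge1}z^k\al A^kE,\qquad \Theta(0)=u^-,\qquad
\Theta(\infty)=u^+ .$$
Call a matrix function \emph{connected} if the directed graph of its nonzero
entries is strongly connected.

\begin{lem}\label{lem:real}
Formula \eqref{eq:theta} is a bijection from conjugacy classes of tuples to
diagonal conjugacy classes of connected rational matrix functions which are lower
triangular and unipotent at $0$, and upper triangular and invertible at $\infty$.
\end{lem}

\begin{proof}
By partial fractions, a rational matrix function regular at $0$ and $\infty$ has
the form $\Theta(0)-\al zA(1-zA)^{-1}E$ with $A$ invertible. One can arrange that
the $A^ke_j$ span $V$ and the $\al_iA^k$ span $V^*$. The data $(V,A,E,\al)$ are
then unique up to isomorphism; this is the minimal realisation of \cite{Kal}. As
$\al E=\Theta(\infty)-\Theta(0)$, the triangularity conditions say that $\Theta$
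is given by \eqref{eq:theta} and that the $r_i$ are invertible.

It remains to see that irreducibility is equivalent to minimality together with
connectedness. For $i\ne j$ we have $\Theta_{ij}=0$ exactly when all the
$\al_iA^ke_j$ vanish. The span of all the $A^ke_j$ and the common kernel of all
the $\al_iA^k$ are invariant subspaces. If $I$ is a nonempty proper subset with
$\Theta_{ij}=0$ for $i\notin I$, $j\in I$, then the $A^ke_j$ with $j\in I$ span a
proper invariant subspace. This proves one direction. Conversely, by minimality
a nonzero invariant subspace is not killed by all the $\al_i$, so it contains
some $e_i$. By connectedness it contains them all, and so it is $V$.
\end{proof}

In particular $L/h$ defines a tuple for every polynomial $h$ of degree $m$ with
$h(0)=1$. Also $m\ge1$, since a constant $L$ would be diagonal. A connected $L$
is determined up to diagonal conjugation by its cycles.

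Expanding the product gives $r_n\cdots r_1=1+E(u^-)^{-1}\al$, a form of the
identity of Killing and Coxeter used in \cite{Bo}. Let $r_I$ be the product of
the $r_i$, $i\in I$, in decreasing order. Applying the identity to these $r_i$
and taking determinants, we find the principal minors of $\Theta$:
\begin{equation}\label{eq:det}
\det\Theta_I(z)=\frac{\det(1-z\,r_IA)}{\det(1-zA)} .
\end{equation}
Suppose the exponents are rational. Since $L$ vanishes nowhere, the zeros of $h$
are poles of $\Theta$, and so are roots of unity. From $\det L=h^n\det\Theta$ it
follows that the poles of $h$ and the roots of $\det L$ are roots of unity too.
So are the diagonal entries of the leading coefficient of $L$.

\subsection*{Braids commute with shifts}
The braid group of $n$ points in $\IC^*$ acts through the generators
\begin{align*}
\ga_i&:\ (r_i,r_{i+1})\mapsto(r_i^{-1}r_{i+1}r_i,\ r_i)\qquad(1\le i<n),\\
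\omega&:\ (r_1,\dots,r_n)\mapsto(r_2,\dots,r_n,\ A^{-1}r_1A),
\end{align*}
which fix the matrices not shown. If $A$ is scalar, the orbits are those of the
$\ga_i$ alone, as in \cite{Bo}.

\begin{lem}\label{lem:equiv}
The action on $\Theta$ commutes with shifts. Thus it induces an action on $L$,
and a tuple has finite orbit if and only if $L$ does. The cycles of an image of
$L$ are integer polynomials in the cycles of $L$ and the inverses of the diagonal
entries of its leading coefficient.
\end{lem}

\begin{proof}
Under $\ga_i$ we have $\al\mapsto X\al$ and $E\mapsto EY$, where $X$ and $Y$ are
the identity apart from the blocks
$$\begin{pmatrix}u_{i+1,i}&1\\1&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}-u_{i,i+1}/\tau_i&1\\1&0\end{pmatrix}$$
in positions $i,i+1$. Multiplying out shows that $Xu^-Y$ is lower triangular and
unipotent and that $Xu^+Y$ is upper triangular. Hence $\Theta\mapsto X\Theta Y$.
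Now $X$ is read off from $\Theta(0)$, and $Y$ from a ratio of two entries of
$\Theta(\infty)$, so neither is changed by a shift.

For $i>j$ we have $\Theta_{ij}=-\al_i((1-zA)^{-1}e_j)$. Therefore $\omega$, which
replaces $e_1,\al_1$ by $A^{-1}e_1,\al_1A$, divides the first row of $\Theta$ by
$z$, multiplies the first column by $z$, and then moves the first index to the
end. This also commutes with shifts. The last statement follows from these
formulae and their inverses, since a monomial in the coefficients which is
invariant under diagonal conjugation is a product of cycles.
\end{proof}

\subsection*{Proof that b) implies c)}
Let $L$ be hyperbolic. Put $z_k=e^{2i\phi_k}$ and $h=\prod_k(1-z/z_k)$. Then
$$\frac{L(z)}{h(z)}=u^--\sum_kR_k\,\frac{z/z_k}{1-z/z_k},\qquad
R_k=\frac{-L(z_k)}{\prod_{l\ne k}(1-z_k/z_l)}
=\frac{c\,D^{-1}G(\phi_k)}{\prod_{l\ne k}\sin(\phi_k-\phi_l)},$$
with $c\ne0$ independent of $k$. The last denominator has sign $(-1)^{m-k}$. So
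$R_k=\diag(d_1,\dots,d_n)H_k$, where each $H_k$ is positive semidefinite and the
$d_i$ do not depend on $k$.

The tuple of $L/h$ is therefore as follows. The space $V$ is the orthogonal sum
of the $\IC^n/\ker H_k$, with the inner products $H_k$. The matrix $A$ acts on
the $k$th summand by $z_k^{-1}$. The vector $e_j$ is the sum of the images of the
$j$th basis vector, and $\al_i=d_i\langle\,\cdot\,,e_i\rangle$. Thus $A$ is
unitary, and $r_i$ fixes $e_i^\perp$ and multiplies $e_i$ by $\tau_i$. Since
$G_{ii}$ is real and $L_{ii}(0)=1$, the leading coefficient of $L_{ii}$ has
modulus one. Hence $|\tau_i|=1$ and $r_i$ is unitary. Apply this to each
$\si(L)$.\qed

\subsection*{Proof that c) implies a)}
Let $K$ be the number field generated by the cycles of $L$. By Lemma
\ref{lem:equiv} the cycles of all members of the orbit are integers of $K$. Fix
$\si$ and write $\si(L)=h\Theta'$, where $\Theta'$ comes from a unitary tuple.
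For any braid $\beta$ we have $\si(\beta L)=h\cdot\beta\Theta'$, and
$\beta\Theta'$ again comes from a unitary tuple. If we scale the $e_i$ to have
length one then $\|\al_i\|\le2$, so the Taylor coefficients of $\beta\Theta'$ are
bounded by $2$. Hence the cycles of $\beta L$ are bounded, independently of
$\beta$, in every embedding of $K$. They therefore take finitely many values.\qed

\section{Integrality}\label{sn:int}

\begin{lem}\label{lem:twist}
If a tuple with rational exponents has finite orbit, then the eigenvalues of
every $r_IA$ are roots of unity.
\end{lem}

\begin{proof}
After a braid we may suppose that $I=\{1,\dots,k\}$. Put $g=r_k\cdots r_1A$. The
Dehn twist about a curve enclosing $0,a_1,\dots,a_k$ conjugates $A,r_1,\dots,r_k$
by $g$ and fixes the other $r_i$. Some power of it fixes the class of the tuple.
Hence $g^N=BC$ for some $N\ge1$, where $B$ commutes with $r_{k+1},\dots,r_n$ and
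$C$ commutes with $A,r_1,\dots,r_k$. It follows that $B$, $C$ and $g$ commute,
and that $B$ commutes with $M$.

Put $B,C,g$ simultaneously in triangular form. Let $v:\IC^*\to\IR$ be any group
homomorphism, and let $b_l,c_l,g_l$ be its values on their diagonal entries, so
that $Ng_l=b_l+c_l$. Each generalised eigenspace of $C$ is invariant under
$A,r_1,\dots,r_k$, so the determinant of $g$ on it is a root of unity. Thus the
$g_l$ sum to zero over each such space, and $\sum c_lg_l=0$. Using
$g=(r_n\cdots r_{k+1})^{-1}M$ we get $\sum b_lg_l=0$ in the same way. Hence
$\sum g_l^2=0$. So every $v$ kills the eigenvalues of $g$, and they are roots of
unity.
\end{proof}

\begin{lem}\label{lem:cycles}
The cycles of a matrix polynomial $L$ over a field are integral over the ring
generated by the coefficients of its principal minors.
\end{lem}

\begin{proof}
Take a valuation, written multiplicatively as $|\cdot|$, for which these
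coefficients have size at most $1$. Extend it to polynomials by taking the
largest coefficient. The extension is multiplicative, so it suffices to show that
$|L_{i_1i_2}\cdots L_{i_si_1}|\le1$ for every circuit of distinct indices.

If not, let $I$ be a smallest set carrying a circuit of size greater than $1$,
and let $\kappa>1$ be the largest size of a circuit with vertex set $I$. Suppose
two different circuits attain $\kappa$. An edge of the second which is not in the
first can be closed up along the first, giving a circuit on a proper subset of
$I$. The remaining edges of the two, counted with multiplicity, also split into
circuits. There are fewer than $2|I|$ of these edges, so at most one of the
resulting circuits visits all of $I$. Hence $\kappa^2\le\kappa$, which is false.
So exactly one term of $\det L_I$ has size $\kappa$ and the others are smaller.
This contradicts $|\det L_I|\le1$.
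\end{proof}

\begin{cor}\label{cor:int}
If a tuple with rational exponents has finite orbit then $L$ is integral. There
are only countably many conjugacy classes of such tuples.
\end{cor}

\begin{proof}
By \eqref{eq:det} and Lemma \ref{lem:twist}, each $\det L_I$ has constant term $1$
and vanishes only at roots of unity. Now apply Lemma \ref{lem:cycles}. There are
thus countably many possibilities for $L$, and also for $h$.
\end{proof}

\section{Isomonodromic deformations}\label{sn:imd}

In this section and the next we fix a tuple with rational exponents and finite
orbit. It remains to prove that $L$ is hyperbolic, since the Galois conjugates
satisfy the same hypotheses. We are free to shift. So we take $h$ to be a
polynomial of degree $m$ whose roots are distinct roots of unity, none a root of
$\det L$, chosen so that every $\tau_i\ne1$. The residues of $L/h$ are then
invertible, so $A$ is semisimple and
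\begin{equation}\label{eq:generic}
\det(1-zA)=h(z)^n,\qquad \det(1-zM)=\det L(z).
\end{equation}

Let $Y\to B$ be the family of curves $X_a=\IC^*\setminus\{a_1,\dots,a_n\}$, with
coordinate $x$, over the space of ordered configurations $a$. Over a small ball
$U\subset B$ the tuple defines a local system $\IV$ on $Y_U$.

\begin{prop}\label{prop:vhs}
$\IV$ underlies a polarised complex variation of Hodge structure on $Y_U$.
\end{prop}

We use two facts. The first is due to Corlette, Jost--Zuo and Mochizuki
\cite[Chapter 25]{Mo}. An irreducible flat bundle on a smooth quasi-projective
variety has a tame pure imaginary pluriharmonic metric, unique up to a constant,
and the restriction of this metric to a curve is of the same kind. Write the
connection as $\nabla+\theta+\theta^*$, with $\nabla$ unitary and $\theta$ the
Higgs field. Then
$$\nabla_\zeta=\nabla+\zeta\theta+\zeta^{-1}\theta^*,\qquad|\zeta|=1,$$
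is again flat.

The second fact is part of Simpson's correspondence \cite{S1}. Suppose that, on
a curve, $\nabla_1$ is irreducible and its local monodromy eigenvalues have
modulus one. Then the residues of $\theta$ are nilpotent. Consequently
$\nabla_\zeta$ is irreducible, its local monodromies are conjugate to those of
$\nabla_1$, and the same metric is tame, pure imaginary and harmonic for it.

\begin{proof}[Proof of Proposition \ref{prop:vhs}]
Replace $B$ by a finite cover whose fundamental group $\Gamma$ fixes the class of
the tuple. By Schur's lemma the representation of $\pi_1(X_a)$ extends to a
projective representation of $\pi_1(Y)$. A continuous section $x=a_1+\varepsilon$
splits $\pi_1(Y)\to\Gamma$ by elements commuting with the loop around $a_1$.
These preserve the line $\IC e_1$, and by scaling them to fix $e_1$ we obtain a
linear representation of $\pi_1(Y)$. After a further finite cover and a twist by
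a character of $\Gamma$, its determinant has finite order.

Take the pluriharmonic metric on $Y$. Each $\nabla_\zeta$ is flat on all of $Y$,
so its restriction to a fibre is fixed by $\Gamma$. This restriction is a tuple
with rational exponents. By Corollary \ref{cor:int} there are $\zeta,\zeta'$,
whose ratio is not a root of unity, giving conjugate tuples. So there is an
isomorphism $f$ from $\nabla_\zeta$ to $\nabla_{\zeta'}$ on $Y_U$.

By uniqueness, $f$ multiplies the metric by a constant on each fibre. On the
determinant bundle the metric is flat and the two connections agree. So $\det f$
is constant, and we may scale $f$ to be an isometry. Then $f$ commutes with
$\nabla$, and $f\theta f^{-1}=(\zeta'/\zeta)\theta$. As in \cite[Section 4]{S2},
the eigenspaces of $f$ are the Hodge decomposition of a polarised variation.
\end{proof}

Let $F^p$ be the Hodge filtration. Differentiation in any direction on $Y_U$
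takes $F^p$ into $F^{p-1}$. Let $\psi$ be the flat Hermitian form, which has sign
$(-1)^p$ on the piece of type $p$. We give $\IV^*$ the dual structure, so that
$F^p\IV$ and $F^q\IV^*$ pair to zero when $p+q>0$.

\section{The Mellin transform}\label{sn:mellin}

Let $t$ be rational and put $z=e^{2\pi it}$. We always assume $h(z)\ne0$, and we
call $t$ \emph{regular} if also $\det L(z)\ne0$. The local system $\IV_t=x^t\IV$
on $X_a$ has monodromy $zA$ around $0$ and $zM$ around a large loop. With
$j:X_a\to\IC^*$ the inclusion, put
$$H(t)=H^1(\IC^*,j_*\IV_t),\qquad H_c(t)=H^1_c(\IC^*,j_*\IV_t).$$
Both have dimension $n$, and by irreducibility there is no cohomology in other
degrees. Let $H_{\rm par}(t)$ be the image of $H_c(t)\to H(t)$. For regular $t$
the three spaces coincide.

\subsection*{Hodge filtrations}
Let $\cE(t)$ be the Deligne extension of the flat bundle $\IV$ to $\IP^1\times U$
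whose sections, written in flat frames, involve
\begin{itemize}
\item powers of $x-a_j$ greater than $-1$,
\item powers of $x$ greater than $t$ near $0$,
\item powers of $x$ at most $t$ (and logarithms) near $\infty$.
\end{itemize}
The $F^p$ extend to subbundles $F^p\cE(t)$ by the nilpotent orbit theorem
\cite{Sch}. Define coherent sheaves
$$\cM^p(t)=\sum_{k\ge0}(x\partial_x)^kF^{p+k}\cE(t).$$
Near $0$ and $\infty$ these equal $F^p\cE(t)$. Define $\cM^p_c(t)$ in the same
way, with ``less than $t$'' in place of ``at most $t$''.

We use the following theorem of Zucker and Saito \cite{Z,Sa}; see
\cite[Section 2]{DS} for complex coefficients. The spaces $H_c(t)$ and $H(t)$
carry mixed Hodge structures, and the map between them is strict for the Hodge
filtrations. Its image $H_{\rm par}(t)$ is pure, and the Hermitian intersection
form is definite of sign $(-1)^p$ on its piece of type $p$ (after fixing one
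overall sign). The space $F^pH(t)$ is the hypercohomology on $\IP^1$ of
$$x\partial_x-t:\ \cM^p(t)\longrightarrow\cM^{p-1}(t),$$
which is concentrated in degree one. The same holds for $H_c(t)$ and
$\cM_c^p(t)$.

Let $p_1,\dots,p_n$ be the jumps of the Hodge filtration of $H(t)$, repeated
according to multiplicity. We call them its \emph{types}. The theorem gives
$\dim F^pH(t)=\chi(\cM^{p-1}(t))-\chi(\cM^p(t))$, and so
\begin{equation}\label{eq:chi}
\chi(\IP^1,\cM^p(t))=\sum_{l=1}^n\max(p_l-p,\,0).
\end{equation}
The same formula holds for $H_c(t)$. We work on a very general fibre, so that
for all $p$ and $t$ these Euler characteristics take their generic values.

\begin{lem}\label{lem:balanced}
For regular $t$, any two types of $H(t)$ differ by at most one.
\end{lem}

\begin{proof}
Suppose there are types $P$ and $P'$ with $P-P'\ge2$. By Poincar\'e duality
$1-P'$ is a type for $\IV^*$ and $-t$. Put $p=P-1$ and $q=-P'$, so that
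$p+q\ge1$. By \eqref{eq:chi} the sheaf $\cM^p(t)$ for $\IV$ and the sheaf
$\cM^q(-t)$ for $\IV^*$ have positive Euler characteristic on the general fibre.
Their direct images on $U$ are coherent, so after shrinking $U$ they have nonzero
sections $s$ and $s^*$ on $\IP^1\times U$.

Near $x=a_j$ the section $s$ is the sum of a holomorphic function with values in
$\ker\al_j$ and a term
$$(x-a_j)^{o_j}\varphi(x,a)\,e_j .$$
Here $\varphi$ is holomorphic and does not vanish identically on $x=a_j$, and
$o_j\notin\IZ$ because $\tau_j\ne1$. This term is really present. Otherwise, by
analytic continuation, $s$ would be killed by all the monodromy translates of
$\al_j$, and these span $V^*$. Define the order $o_j^*$ of $s^*$ in the same way.
Then $o_j+o_j^*$ is an integer, and near $x=a_j$
\begin{equation}\label{eq:order}
\langle s^*,(x\partial_x)^ks\rangle=\text{holomorphic}
+\text{a term of order exactly }o_j+o_j^*-k .
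\end{equation}

We claim that
\begin{equation}\label{eq:bound}
o_j+o_j^*\ge p+q-1 .
\end{equation}
This is a local statement, valid for any $p$ and $q$. First consider local
sections of $F^p\cE$ and of its analogue $F^q$ for $\IV^*$. If $p+q\le0$ then
\eqref{eq:bound} holds because both orders exceed $-1$. If $p+q\ge1$, take
$k=p+q-1$. Then $(x\partial_x)^ks$ lies in $F^{1-q}$, so the left side of
\eqref{eq:order} vanishes and the last term has no pole. This gives
\eqref{eq:bound} again. Finally $x\partial_x$ lowers both the order and the index
$p$ by one, so \eqref{eq:bound} extends to the sheaves $\cM$.

Thus $k=\min_j(o_j+o_j^*)$ is nonnegative. Choose $j$ attaining the minimum, and
differentiate with respect to the position of that pole:
$$f=\bigl\langle s^*,\ \partial_{a_j}(x\partial_x)^ks\bigr\rangle .$$
The operator $\partial_{a_j}$ lowers the order along $x=a_j$ by exactly one. It
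does not lower the orders along $x=a_i$ for $i\ne j$, and it preserves the growth
conditions at $0$ and $\infty$. So for general $a$ the function $f$ has a simple
pole at $a_j$ and no other pole in $\IC^*$. Near $0$ the exponents of $s$ exceed
$t$ and those of $s^*$ exceed $-t$, so $f(0)=0$. Since $t$ is regular, the
opposite strict inequalities hold near $\infty$, so $f(\infty)=0$. But a rational
function with one simple pole has only one zero.
\end{proof}

\subsection*{Proof that a) implies b)}
Integrality is Corollary \ref{cor:int}. Since $r_i$ preserves $\psi$ and
$\tau_i\ne1$, we have $\al_i=d_i\psi(\,\cdot\,,e_i)$ with $d_i\ne0$. The appendix
constructs $n$ classes in $H_{\rm par}(t)$ whose Hermitian Gram matrix is
$$Q(t)=\pm\sqrt{-1}\ \diag(d_1,\dots,d_n)^{-1}\,\Theta(e^{2\pi it}),$$
with a sign independent of $t$. Write $h(e^{2i\phi})=c\,e^{im\phi}\eta(\phi)$
with $c$ constant and $\eta$ real. Then $G(\pi t)=\eta(\pi t)Q(t)$ has the form
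\eqref{eq:G}. By continuity $L$ is Hermitian.

Next we follow the types as $t$ increases. Taking $p$ very negative in
\eqref{eq:chi} shows that the sum of the types differs from $\deg\cE(t)$ by a
constant. So by \eqref{eq:generic} this sum falls by $n$ when $z$ passes a root of
$h$. When $z$ passes a root of $\det L$, it rises by the multiplicity of that
root. Otherwise it is constant.

Let $\nu(t)$ be an integer step function which rises by one at each root of $h$,
normalised so that $\eta(\pi t)$ has sign $(-1)^{\nu(t)}$. From now on we add
$\nu(t)$ to all types. This has two effects. First,
\begin{equation}\label{eq:sign}
\text{if $H_{\rm par}(t)$ has only the type $k$, then } (-1)^kG(\pi t)\ge0 .
\end{equation}
Secondly, for regular $t$ the sum $N(t)$ of the types is now nondecreasing. It
jumps only at roots of $\det L$, and $N(t+1)=N(t)+nm$. By Lemma
\ref{lem:balanced} each type is $\lfloor N(t)/n\rfloor$ or $\lceil N(t)/n\rceil$.

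For each integer $k$ we now find a point $t_k$ at which $H_{\rm par}$ has only
the type $k$. If $N$ takes the value $nk$, any regular $t_k$ with $N(t_k)=nk$
will do. Otherwise $N$ jumps over $nk$ at some point $t_k$, which is rational and
is not a root of $h$. For small rational $\varepsilon>0$,
$$\cM^p_c(t_k)=\cM^p(t_k-\varepsilon),\qquad \cM^p(t_k)=\cM^p(t_k+\varepsilon).$$
By \eqref{eq:chi}, the types of $H_c(t_k)$ are those of $H(t_k-\varepsilon)$, so
they are at most $k$. Similarly the types of $H(t_k)$ are at least $k$. By
strictness, $H_{\rm par}(t_k)$ has only the type $k$.

Clearly $t_k\le t_{k+1}$, and we may choose $t_{k+m}=t_k+1$. The entries of $L$
have no common root, so $Q(t_k)\ne0$ and hence $H_{\rm par}(t_k)\ne0$. Therefore
$t_k$ determines $k$, and the $t_k$ are strictly increasing. By \eqref{eq:sign}
the points $\phi_k=\pi t_k$ show that $L$ is hyperbolic. This completes the proof
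of Theorem \ref{thm:main}.\qed

\subsection*{Proof of Corollary \ref{cor:refl}}
Here $m=1$ and $G(\phi+\pi)=-G(\phi)$. If $G(\phi_1)$ is definite, increase
$\phi_1$ to the next zero of $\det G$, where $G$ is still semidefinite. By
Section \ref{sn:orbits} the shift by $w=e^{2i\phi_1}$ is unitary. The converse is
c)$\Rightarrow$a).\qed

\subsection*{Proof of Corollary \ref{cor:interlace}}
We show that a Hermitian $L$ is hyperbolic if and only if ii) holds. At a real
zero of $G_{11}$ we have $\det G=-|G_{12}|^2$, and this is negative by
coprimality.

If $L$ is hyperbolic then $\det G(\phi_k)\ge0$. So $G_{11}(\phi_k)$ is nonzero,
of sign $(-1)^k$, and the $m$ roots of $L_{11}$ are simple and separate the
$\phi_k$. Between two consecutive ones $\det G$ has at least two zeros. It has
exactly two, because $\det L$ has degree $2m$. Conversely, given ii), choose a
zero $\phi_k$ of $\det G$ in each of these intervals. Then $G(\phi_k)$ is
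semidefinite with the sign of $G_{11}(\phi_k)$, and these signs alternate.\qed

\section{Examples and inequivalence}\label{sn:ex}

\subsection*{The Klein solution}
Take Boalch's three generators of the Klein reflection group, and let the first
play the role of $A$. Then $n=m=2$ and $L_{11}=1+z^2$. In units of $2\pi/14$ the
roots of $\det L$ have arguments $1,7,9,11$, and their only other Galois
conjugate set is $3,5,7,13$. The roots of $L_{11}$ have arguments $7/2$ and
$21/2$. They cut both sets into two pairs, as Corollary \ref{cor:interlace}
requires.

\subsection*{Higher order Painlev\'e VI}
For $0<k<m$ and a root of unity $\zeta$, let
$$L=\begin{pmatrix}1+z^m& z^m+\zeta^{-1}z^{m-k}\\ 1+\zeta z^k&1+z^m\end{pmatrix},
\qquad \det L=(1-\zeta z^{m+k})(1-\zeta^{-1}z^{m-k}).$$
The entries have no common factor for all but finitely many $\zeta$. This $L$ is
Hermitian with $D=1$. At the points $\phi=l\pi/m$ the diagonal entries of $G$ are
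$2(-1)^l$, and the others have modulus at most $2$. The Galois conjugates have
the same form, so the orbit is finite. Here one shift, $h=1-z^m$, serves for all
the conjugates, and so it generates a finite group.

\subsection*{The affine $F_4$ family}
In the next example no single shift serves. Let $p,q\in\IC^*$ with $p+q\ne0$.
Take $A=1$, $n=5$ and $u$ tridiagonal, with
$$(\tau_i)=(p,p,q,q,q),\qquad u_{i+1,i}=1,\qquad
(u_{i,i+1})=(-p,\,-p-q,\,-q,\,-q).$$
For $p=q=-1$ this is diagonally conjugate to minus a Cartan matrix of affine type
$F_4$.

\begin{thm}\label{thm:F4}
This tuple has finite orbit for all such $p$ and $q$. If $(p/q)^6\ne1$, then
every shift of it has rank at least four and generates an infinite group, and no
scalar shift is monomial.
\end{thm}

\begin{proof}
The recurrence for tridiagonal determinants gives
$$\det L=(1-pqz^2)(1+pq^2z^3).$$
Suppose first that $|p|=|q|=1$. Rescaling $z$ rescales $p$ and $q$ together, so
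we may take $p=e^{2ia}=q^{-1}$ with $|a|<\pi/4$. Then $L$ is Hermitian. After a
diagonal congruence, $G(\pi/2+y)$ has diagonal entries $2\cos(y+a)$ twice and
$2\cos(y-a)$ three times, and
$$\bigl(|G_{i,i+1}|^2\bigr)=(1,\,2\cos2a,\,1,\,1).$$
Its leading principal minors are
\begin{gather*}
2\cos(y+a),\qquad 1+2\cos(2y+2a),\qquad 2\cos(3y+a),\\
2\cos4y-1,\qquad 4\sin2y\,\sin(a-3y).
\end{gather*}
At $y=0$ the first four are positive and the last is zero. So $G(\pi/2)$ is
semidefinite and $L$ is hyperbolic. By Theorem \ref{thm:main} the orbit is finite
whenever $p$ and $q$ are roots of unity.

Now put $q=1$ and regard $p$ as an indeterminate. Let
$f(z,p)\in\IZ[z,p^{\pm1}]$ be a principal minor of a member of the orbit. Its
constant term in $z$ is $1$ and its leading coefficient is a monomial. By Lemma
\ref{lem:twist} and continuity, its roots $z$ lie on the unit circle when
$|p|=1$. So its coefficients are bounded and its Mahler measure is $1$. By
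Kronecker's theorem in several variables \cite{Boyd}, its zero set is a union of
curves $z=\zeta p^s$, with $\zeta$ a root of unity and $s\in\IQ$.

For $a\ne0$ and small $y$ of the sign of $a$, all five minors above are positive.
So there is an open set of points $(z,p)$ of the unit torus at which the scalar
shift by $z$ is unitary of rank five. On this set $f$ is a nonzero multiple of
the Gram determinant of some linearly independent vectors, so it does not vanish.
This bounds $|s|$. Hence only finitely many polynomials $f$ occur. By Lemma
\ref{lem:cycles}, applied with indeterminate coefficients, the principal minors
determine the cycles up to finitely many choices. So the orbit is finite for
indeterminate $p$, and therefore for every value of $p/q$.

Finally let $(p/q)^6\ne1$. In any shift the pseudo-reflections have matrix
$wu^+-u^-=-L(w)$ for some $w\ne0$, so the group they generate has the scalar shift
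by $w$ as a subquotient. The roots of $\det L$ are simple, so this scalar shift
has rank at least four.

Suppose it is monomial. A monomial pseudo-reflection is diagonal or has
determinant $-1$. As $wp\ne wq$, either $r_1,r_2$ or $r_4,r_5$ are both diagonal.
In the first case $u_{12}\ne0$ forces $e_1$ and $e_2$ to be proportional, which
contradicts $u_{31}=0\ne u_{32}$. The second case contradicts
$u_{35}=0\ne u_{34}$ in the same way. By Shephard--Todd \cite{ST}, a finite
irreducible reflection group of rank at least four is monomial or has reflections
of order at most three only. The latter would give $(p/q)^6=1$. So the group is
infinite.
\end{proof}

\section{Irrational exponents}\label{sn:irr}

\begin{prop}\label{prop:dense}
A tuple with arbitrary exponents has finite orbit if and only if its class lies
in the Zariski closure of a set of tuples which have rational exponents, satisfy
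the conditions of Theorem \ref{thm:main}, and have orbits of bounded size.
\end{prop}

\begin{proof}
The braid group has finitely many subgroups of each finite index, and their fixed
loci are closed. This proves one direction.

Conversely, extend a tuple with finite orbit to a representation of $\pi_1(Y)$,
as in the proof of Proposition \ref{prop:vhs}. Consider the closed locus in the
character variety of $Y$ where the loops around the $a_j$ act by matrices $r$
with $r-1$ of rank at most one. Choose a model of $Y$ over a number field. The
Galois group sends each such loop to a conjugate of a profinite power $r^c$, with
$c$ a unit, and the $2\times2$ minors of $r^c-1$ and of $r-1$ generate the same
ideal. So the locus is special in the sense of Esnault--Kerz
\cite[Definition 5.1]{EK}.

By \cite[Theorem 5.2]{EK}, the representations with quasi-unipotent monodromy at
infinity are Zariski dense in any special locus. On a Zariski neighbourhood of
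our point their restrictions to $X_a$ are tuples with rational exponents, all
fixed by $\Gamma$.
\end{proof}

We do not have a general test, comparable to condition b), for the orbit sizes
in a family to be bounded. It is also natural to ask whether, for real exponents,
every \emph{bounded} orbit is hyperbolic. Our proof uses the finite cover of $B$
in Section \ref{sn:imd}, and does not answer this.

\appendix
\section{The intersection matrix}

We compute the Gram matrix used in Section \ref{sn:mellin}. By Poincar\'e
duality, $H_{\rm par}(t)$ is the image of $H_1(X_a,\IV_t)$ in locally finite
homology. The Hermitian form is $\pm\sqrt{-1}$ times the intersection pairing
formed with $\psi$.

This is topological, so we may put $a_1,\dots,a_n$ on the unit circle in
anticlockwise order. Cut the punctured unit disc along a radius between $a_n$ and
$a_1$, and trivialise $\IV_t$ on what remains. Crossing the cut anticlockwise
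multiplies a flat section by $zA$. Since $h(z)\ne0$ and $\tau_j\ne1$, we can put
$$y_j=-(1-zA)^{-1}e_j,\qquad y_j'=-e_j/(\tau_j-1).$$
Let $C_j$ be the sum of three chains:
\begin{itemize}
\item a small anticlockwise circle about $0$, starting on the radius through
$a_j$ with coefficient $y_j$;
\item the outward segment of that radius, from this circle to a point near $a_j$,
with coefficient $e_j$;
\item a small anticlockwise circle about $a_j$, starting at that point with
coefficient $y_j'$.
\end{itemize}
The boundaries cancel, so $C_j$ is a cycle. In locally finite homology $C_i$
equals the open radius $R_i$ from $0$ to $a_i$, with coefficient $e_i$.

For $i\ne j$ only the circle about $0$ in $C_j$ meets $R_i$. Its coefficient
there is $y_j$ if $i>j$, and $zAy_j$ if $i<j$. For $i=j$ push $R_j$ slightly
clockwise. It then meets the end of the first circle, where the coefficient is
$zAy_j$. It also meets the start of the second circle, where the coefficient is
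$y_j'$, with the opposite orientation. As $\al_i=d_i\psi(\,\cdot\,,e_i)$, we
find, up to one overall sign,
$$d_i\,(C_j\cdot C_i)=\begin{cases}
\al_i(y_j)&i>j,\\ \al_j(zAy_j)+1&i=j,\\ \al_i(zAy_j)&i<j.\end{cases}$$
Since $y_j=zAy_j-e_j$, the right side is $\Theta_{ij}(z)$ in each case.

\end{document}
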